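# A short proof that first-passage balls have many holes and large holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damron, Gold, Lam and Shen proved that, almost surely for all large $t$, the first-passage ball of radius $t$ in $\mathbb Z^d$ has at least $ct^{d-1}$ holes, and a hole of volume at least $c\log t$. We give a short proof under the same hypotheses, with no moment condition. Apart from elementary probability, it uses only the Peierls contour count and the Loomis–Whitney inequality.

## 1. Introduction

Let $d\ge2$. Give the edges of $\mathbb Z^d$ independent weights $\tau_e$, distributed as a random variable $\tau\in[0,\infty)$. The passage time of a path is the sum of its weights. Let $T(y)$ be the infimum of the passage times of paths from the origin to $y$, and let $B(t)=\{y:T(y)\le t\}$.

A *hole* of $B(t)$ is a finite connected component of $\mathbb Z^d\setminus B(t)$. Let $N(t)$ be the number of holes, $M(t)$ the largest number of vertices in a hole, and $N_h(t)$ the number of holes with at least $h$ vertices. Write $p_c$ for the bond percolation threshold of $\mathbb Z^d$.

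**Theorem.** *Suppose that $\tau$ is not almost surely constant and that $\mathbb P(\tau=0)<p_c$. There is a deterministic $C>0$ such that, almost surely, for all large $t$,*
$$N_h(t)\ \ge\ e^{-Ch}\,t^{d-1}\qquad\text{for all real } h \text{ with } 1\le h\le (\log t)/C. \tag{1}$$
*In particular, almost surely, $N(t)\ge e^{-C}t^{d-1}$ and $M(t)\ge(\log t)/C$ for all large $t$.*

### Previous work

Damron, Hanson and Lam [3] found many one-vertex holes when the weights have heavy tails. Manin, Roldán and Schweinhart [7] obtained surface-order lower bounds for the Eden model by planting local patterns next to the ball. Hua, Manin, Queer and Wang [4] extended this to other graphs. Both [4] and [7] rely on the memorylessness of exponential weights.

The bounds on $N(t)$ and $M(t)$ for general weights are the main theorem of Damron, Gold, Lam and Shen [2, Theorem 1.1]. They also remark that their proof gives polynomially many holes of logarithmic volume. Theirs is the only earlier proof I know. Their upper bounds are separate theorems with further hypotheses, and are not treated here.

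The proof in [2] conditions on $B(t)$ and places empty $\ell^1$-balls next to it. These must then be joined to $B(t)$ by cheap paths. Finding the paths takes a Peierls estimate along the boundary of $B(t)$, nested inside a second Peierls estimate on a coarser scale. The proof also imports the bound $\#B(t)\ge ct^d$ from Cerf and Théret [1].

### What is new

The contribution is the proof. I keep the strategy of planting local patterns from [2, 7]. From [2] I also keep the idea of a slow $\ell^1$-ball containing a fast track that leads to a fast enclosure. There are four simplifications.

1. **A small ball is tested when the growth first reaches it.** Its weights are then unexplored and one of its vertices is already reached. So no connecting paths are needed, and there is no conditioning on the shape of $B(t)$.
2. **Heavy edges are used to make the hole last.** Let $K$ be the upper $e^{-m}$-quantile of $\tau$. Surrounding a cube of side $m$ by edges of weight at least $K$ has probability at least $e^{-2dm^d}$, a cost of the same order as the rest of the pattern. This gives a tolerance of $K$ in the arrival time. Edges heavier than $K$ are so rare that one crude Peierls estimate handles them.
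3. **The same Peierls estimate gives the volume bound.** No result from the theory of first-passage percolation is used.
4. **The enclosure is the preimage of a planar square.** It is checked by one short two-dimensional computation.

## 2. Preliminaries

Write $|\cdot|$ for the $\ell^1$ norm. The positive constants $c,C$ depend only on $d$ and the law of $\tau$, and may change from line to line.

**Balls are finite and connected.** Choose $\varepsilon>0$ with $\mathbb P(\tau\le\varepsilon)<p_c$. Almost surely all clusters of edges of weight at most $\varepsilon$ are finite. By induction on $j$, only finitely many vertices can be reached from the origin using at most $j$ edges of weight greater than $\varepsilon$. So every $B(t)$ is finite. It follows that optimal paths exist and that $B(t)$ is connected. This is the only use of the hypothesis $\mathbb P(\tau=0)<p_c$.

**Contours.** The *contour* of a finite connected set $Z\subset\mathbb Z^d$ containing the origin is the set of edges joining $Z$ to the infinite component of its complement. We use two classical facts.

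* **(F1)** There are at most $C^j$ contours with $j$ edges. This is the Peierls count; see, for example, [5].
* **(F2)** The contour of $Z$ has at least $(\#Z)^{1-1/d}$ edges. Indeed, by the Loomis–Whitney inequality [6], at least that many lines in some coordinate direction meet $Z$, and each contains a contour edge.

**Parameters.** Let $a$ be the minimum of the support of $\tau$, and choose $b>a$ with $\mathbb P(\tau\ge b)>0$. Multiplying all weights by a constant only rescales time, so we may assume that $b=a+1$. Fix an integer $A\ge4bd$ divisible by $d$. For an integer $m\ge1$, put
$$k=Am,\qquad L=Ak,\qquad n=AL,\qquad \kappa=a(n+2L)+m,$$
and let $K$ be the least number with $\mathbb P(\tau>K)\le e^{-m}$. Then
$$\mathbb P(\tau>K)\le e^{-m}\le\mathbb P(\tau\ge K). \tag{2}$$
We always take $m\ge m_0$, where $m_0$ is a large deterministic integer. In particular $e^{-m}<\mathbb P(\tau\ge b)$, so $K\ge b$.

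The *diamond* centred at $x$ is $D_x=\{y:|y-x|\le n\}$, and its *rim* is $\{y:|y-x|=n\}$. Its edges are those with both endpoints in $D_x$. It is first reached at time
$$f(x)=\min_{y\in D_x}T(y).$$
All these objects depend on $m$.

## 3. A pattern that makes a hole

**Lemma 1.** *There is a constant $C_1\ge1$ with the following property. Let $m\ge m_0$, let $D_x$ be a diamond not containing the origin, and let $u$ be a vertex of its rim. There is an event $E(x,u)$, depending only on the edges of $D_x$ and of probability at least*
$$p=e^{-C_1m^d},$$
*such that the following holds for every $t$. If $E(x,u)$ occurs and $f(x)=T(u)\in(t-K,t]$, then for every $s\in[t+\kappa,t+\kappa+1]$, the diamond $D_x$ contains a hole of $B(s)$ with at least $m^d$ vertices.*

**Proof.** Translate, permute and reflect the coordinates so that $x=0$ and $u_1\le-n/d$. In these coordinates the growth starts somewhere outside $D=D_x$.

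*The pattern.* Define
$$\pi(y)=(y_1,\ |y_2|+\dots+|y_d|).$$
This map sends neighbours in $\mathbb Z^d$ to neighbours in $\mathbb Z^2$. Let $W$ and $S$ be the preimages of the interior and of the boundary of the square $[0,L]^2$. Both lie in $\{|y|\le2L\}\subset D$, and every edge leaving $W$ ends in $S$. Put
$$q=(L-k,L-k,0,\dots,0),\qquad H=q+\{0,\dots,m-1\}^d.$$
Since $dm<k$, we have $H\subset W$.

Let $R=\{(-j,0,\dots,0):j\ge0\}$. Let $P$ be a path of length $n$ from $u$ to $0$ that first shrinks the last $d-1$ coordinates to zero and then follows $R$. Its vertices off $R$ have norm greater than $n/d$. Here is the image under $\pi$, not to scale.

```
   u
   |                     (0,L) +-----------+ (L,L)
   |                           |        H  |
   | P                         |    W      | S
   |                           |           |
   +---------------------------+-----------+
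               R             (0,0)       (L,0)
```

Call an edge of $D$ *fast* if it belongs to $P$ or has both endpoints in $S$, and *slow* otherwise. Every edge touching $W$ is slow. Put $\delta=m/(n+2L)$, which does not depend on $m$. Let $E(x,u)$ be the event that

* all fast edges have weight in $[a,a+\delta]$;
* all slow edges have weight at least $b$;
* the $2dm^{d-1}$ edges leaving $H$ have weight at least $K$.

The diamond has at most $Cm^d$ edges. By (2) and $K\ge b$, this event has probability at least $e^{-Cm^d}(e^{-m})^{2dm^{d-1}}\ge e^{-C_1m^d}$ for a suitable $C_1$. Suppose that it occurs and that $f(x)=T(u)\in(t-K,t]$.

*The set $S$ is reached early.* Each $y\in S$ is joined to $0$ within $S$ by a path of length $|y|\le2L$. If $y_1\in\{0,L\}$, shrink the last $d-1$ coordinates to zero and then the first. Otherwise use the opposite order. Combining this path with $P$ gives
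$$T(y)\le t+(a+\delta)(n+2L)=t+\kappa\qquad(y\in S). \tag{3}$$

*The set $H$ is reached late.* Give fast edges *cost* $a$ and slow edges cost $b=a+1$. The cost of a path is then $a$ times its length plus its number of slow steps. We claim that
$$\text{every path $\gamma$ in $D$ from the rim to $q$ costs at least } a(n+2L)+k. \tag{4}$$

First suppose that $\gamma$ misses $R$. It has at least $n-2L$ steps. For each integer $\ell$ with $2L\le \ell<n/d$ it steps from norm $\ell+1$ to norm $\ell$, and this step is slow. Since $n/d-2L\ge(4a+2)L$, its cost is at least $a(n+2L)+2L$, which suffices.

Now suppose that $\gamma$ visits some $v\in R$. Let $w\in S$ be its last vertex outside $W$, so that $w$ comes no earlier than $v$. Since $w_1\ge0$, we have $|w-v|=|v|+|w|$. So $\gamma$ takes at least $(n-|v|)+|w-v|=n+|w|$ steps to reach $w$. All later steps are slow. Hence its cost is at least
$$an+a\big(|w|+|w-q|\big)+|w-q|.$$
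Write $\pi(w)=(i,j)$. Then $|w|=i+j$ and $|w-q|\ge|i-(L-k)|+|j-(L-k)|$. These expressions are symmetric in $i$ and $j$, so we may assume that $i\in\{0,L\}$. Using $j+|j-(L-k)|\ge L-k$, we find:

* if $i=L$, then $|w|+|w-q|\ge2L$ and $|w-q|\ge k$;
* if $i=0$, then $|w|+|w-q|\ge2L-2k$ and $|w-q|\ge L-k\ge(2a+1)k$.

Both cases give (4).

Every $y\in H$ is joined to $q$ within $H$ by at most $d(m-1)$ steps. By (4), a path in $D$ from the rim to $y$ therefore costs at least $a(n+2L)+k-bd(m-1)$. Each weight is at least the corresponding cost, and on the step entering $H$ the excess is at least $K-b$. So the passage time of the path is at least
$$a(n+2L)+k-bdm+K\ \ge\ \kappa+1+K.$$
Any path from the source of the growth to $y$ ends with such a path, and needs time at least $f(x)>t-K$ to reach the rim. Thus
$$T(y)>t+\kappa+1\qquad(y\in H). \tag{5}$$

For $s\in[t+\kappa,t+\kappa+1]$, (3) and (5) show that $B(s)$ contains $S$ and misses $H$. The component of $\mathbb Z^d\setminus B(s)$ containing $H$ lies in $W$, so it is the required hole. ∎

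## 4. Many diamonds are first reached in each time window

Let $X_m(t)=\{x\in\mathbb Z^d:t-K<f(x)\le t\}$.

**Lemma 2.** *If $m_0$ is large enough, there is a constant $c_2>0$ such that, almost surely, for all large $t$,*
$$\#X_m(t)\ge c_2\,(t/m)^{d-1}\qquad\text{simultaneously for all } m\ge m_0.$$

**Proof.** The *segment* of an edge $\{z,z'\}$ is the straight lattice path from $mz$ to $mz'$. Call $\{z,z'\}$ *$m$-blocked* if some edge of weight greater than $K$ has an endpoint within distance $n$ of this segment.

Along the segment of an unblocked edge, $f$ increases by at most $K$ per step. Indeed, let $x,x'$ be consecutive vertices of the segment, and let $y\in D_x$ satisfy $T(y)=f(x)$. Then $y+x'-x$ lies in $D_{x'}$ and is joined to $y$ by an edge of weight at most $K$.

*The Peierls estimate.* By (2), an edge is $m$-blocked with probability at most $Cm^de^{-m}\le e^{-m/2}$. Since $n=A^3m$, the blocking events of edges more than $2A^3+1$ apart depend on disjoint sets of weights. So any $j$ edges include at least $cj$ whose blocking events are independent.

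Call a pair $(m,\Gamma)$ *bad* if at least half the edges of the contour $\Gamma$ are $m$-blocked. If $\Gamma$ has $j$ edges, a union bound over its subsets shows that this has probability at most $2^je^{-cmj}$. By (F1), the expected number of bad pairs is at most
$$\sum_{m\ge m_0}\sum_{j\ge1}(2Ce^{-cm})^j,$$
which is finite if $m_0$ is large. So almost surely there are only finitely many bad pairs.

*Counting diamonds.* Let $Z$ be the component of the origin in the finite set $\{z:f(mz)\le t\}$, and let $\Gamma_m(t)$ be its contour. Since $dm\le n$, the set $Z$ contains the connected set $\{\lfloor y/m\rfloor:y\in B(t)\}$, where the floor is taken coordinatewise. Hence $\#Z\ge\#B(t)/m^d$, and (F2) gives
$$\#\Gamma_m(t)\ge(\#B(t))^{1-1/d}/m^{d-1}.$$
For each fixed $m$ this tends to infinity with $t$, because all weights are finite. There are only finitely many bad pairs, so for large $t$ none of the pairs $(m,\Gamma_m(t))$, $m\ge m_0$, is bad.

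Let $\{z,z'\}\in\Gamma_m(t)$ be unblocked, with $z\in Z$. Then $f(mz)\le t<f(mz')$, so the last vertex $x$ of its segment with $f(x)\le t$ belongs to $X_m(t)$. A vertex lies on at most $2d$ segments. Therefore, for all large $t$ and all $m\ge m_0$,
$$\#X_m(t)\ge\frac{(\#B(t))^{1-1/d}}{4d\,m^{d-1}}. \tag{6}$$

*Volume growth.* Take $m=m_0$, so that $K$ and $n$ are constants, and put $V(t)=\#\{x:f(x)\le t\}$. Then $V(t)\le(2n+1)^d\,\#B(t)$, so (6) gives $V(t)-V(t-K)\ge cV(t)^{1-1/d}$ for large $t$. By concavity,
$$V(t)^{1/d}-V(t-K)^{1/d}\ \ge\ \frac{V(t)-V(t-K)}{d\,V(t)^{1-1/d}}\ \ge\ \frac cd .$$
Summing over $t,t-K,t-2K,\dots$ shows that $V(t)$, and hence $\#B(t)$, is at least a deterministic positive multiple of $t^d$ for large $t$. Substituting this into (6) proves the lemma. ∎

## 5. Proof of the theorem

By increasing $C_1$, we may assume that
$$c_2\,m^{1-d}(4n+1)^{-d}\ge3p\qquad\text{for all } m\ge m_0. \tag{7}$$
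Call a pair of positive integers $(t,m)$ *admissible* if $m\ge m_0$ and $4C_1m^d\le\log t$. The last condition says that $p\ge t^{-1/4}$. Fix such a pair.

*The exploration.* List the vertices of $B(t)$ as $y_0=0,y_1,y_2,\dots$, in nondecreasing order of $T$, by Dijkstra's algorithm. That is, given $y_0,\dots,y_{i-1}$, reveal the weights of all edges touching them. Minimise $T(y_j)+\tau_{\{y_j,y\}}$ over $j<i$ and unlisted neighbours $y$ of $y_j$, breaking ties by a fixed rule. Stop if the minimum exceeds $t$. Otherwise let $y_i$ be the minimising vertex $y$; the minimum equals $T(y_i)$.

Insert one extra step just after each $y_i$ with $i\ge1$ is found, before its remaining edges are revealed. Suppose that $T(y_i)>t-K$ and that some diamond

* contains $y_i$ but none of $y_0,\dots,y_{i-1}$, and
* is disjoint from all previously tested diamonds.

Then choose one such diamond $D_x$ by a fixed rule, and *test* it by revealing all its weights. The test *succeeds* if $E(x,y_i)$ occurs.

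Here $y_i$ is on the rim of $D_x$, because it has a listed neighbour outside $D_x$. Also $0\notin D_x$ and $f(x)=T(y_i)\in(t-K,t]$. So Lemma 1 applies to every successful test. The resulting holes are distinct because the tested diamonds are disjoint.

*There are many tests.* Let $x\in X_m(t)$ with $0\notin D_x$. When the first vertex of $D_x$ is listed, either $D_x$ meets a previously tested diamond, or a diamond containing that vertex is tested. So every point of $X_m(t)$ is within distance $2n$ of the origin or of the centre of a tested diamond. By Lemma 2 and (7), almost surely, for all admissible pairs with $t$ large, the number of tests is at least
$$\frac{\#X_m(t)}{(4n+1)^d}-1\ \ge\ 3pt^{d-1}-1\ \ge\ r,\qquad\text{where } r=\lceil pt^{d-1}\rceil .$$

*Many tests succeed.* Every choice in the exploration depends only on weights already revealed. So, given the history, the unrevealed weights are still independent copies of $\tau$. When a diamond is chosen, none of its edges has been revealed, since every revealed edge touches one of $y_0,\dots,y_{i-1}$ or lies in a previously tested diamond. Thus each test succeeds with conditional probability at least $p$, given everything before it.

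If there are fewer than $r$ tests, append independent coin tosses with success probability $p$. The number of successes in the first $r$ trials then stochastically dominates a binomial variable with parameters $r$ and $p$. By Chernoff's bound, it is less than $pr/2$ with probability at most
$$e^{-pr/8}\le e^{-p^2t^{d-1}/8}\le e^{-\sqrt t/8}.$$
For each $t$ there are at most $\log t$ admissible values of $m$, so these probabilities are summable over all admissible pairs. By Borel–Cantelli and Lemma 1, almost surely, for all admissible pairs with $t$ large,
$$N_{m^d}(s)\ \ge\ \tfrac12e^{-2C_1m^d}\,t^{d-1}\qquad\text{for all } s\in[t+\kappa,t+\kappa+1]. \tag{8}$$

*Conclusion.* Let $C$ be a large constant, let $s$ be a large real number, and let $1\le h\le(\log s)/C$. Put
$$m=\max\{m_0,\lceil h^{1/d}\rceil\},\qquad t=\lfloor s-\kappa\rfloor .$$
Then $h\le m^d\le(2m_0)^dh$ and $s\in[t+\kappa,t+\kappa+1]$. Since $\kappa$ is a constant multiple of $m$, we have $t\ge s/2$ for large $s$, uniformly in $h$. If $C$ is large enough, $(t,m)$ is admissible and (8) gives
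$$N_h(s)\ \ge\ \tfrac12e^{-2C_1(2m_0)^dh}\,(s/2)^{d-1}\ \ge\ e^{-Ch}s^{d-1}.$$
This is (1). Taking $h=1$ gives the bound on $N$. Taking $h=(\log s)/C$ gives $N_h(s)>0$, which is the bound on $M$. ∎
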